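# Fundamental Limits of Compressive Clustering and Mixture Modeling with Random Fourier Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many random Fourier moments are needed to preserve the distances between all separated mixtures of $k$ components in $\mathbb R^d$. This restricted isometry property underlies the guarantees for compressive $k$-means and compressive Gaussian mixture modeling. The best known sufficient sketch size is $k^2d$ up to logarithms, whereas experiments point to $kd$. We close this gap. For centers in a ball of radius $R$ and a Gaussian kernel of width $s$, we prove that $O(kd\log k\,\log(R/s))$ moments suffice. For mixtures of point masses, we prove that this order, including both logarithms, is necessary once the ball is moderately large. The upper bound extends to importance-weighted features and to Gaussian mixtures with known covariance.

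## 1 Introduction

### 1.1 Main challenge and related work

Compressive learning replaces a data set $x_1,\dots,x_n\in\mathbb R^d$ by a single vector of averages,

$$y=\frac1n\sum_{i=1}^n\Phi(x_i),\qquad \Phi(x)=m^{-1/2}\big(e^{\mathrm i\langle\omega_j,x\rangle}\big)_{j=1}^m,$$

where the frequencies $\omega_j$ are drawn at random. This *sketch* can be computed in one pass and merged across machines. Cluster centers or mixture parameters are then estimated by finding a mixture whose moments match $y$. The size $m$ governs both memory and computation, so it is important to know how small it can be.

A mixture of $k$ components has about $kd$ parameters, and in experiments $m$ of order $kd$ is enough [1, 2]. Gribonval, Blanchard, Keriven and Traonmilin [3, 4] derived statistical guarantees from a restricted isometry property (RIP) over separated mixtures. They proved this property for $m$ of order $k^2d$ up to logarithms, and left the gap to $kd$ open. Belhadji and Gribonval [5] removed the importance sampling used in [4], but their bound is still quadratic in $k$.

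Bounds linear in $k$ are known for different problems. Poon, Keriven and Peyré [6] recover one mixture that is fixed before the frequencies are drawn, with a superlinear dependence on $d$. A long sketch can also be shortened by a second, dense random projection [7], but the long sketch must still be computed.

A related argument is used by Liu, Yang, Chen and Maleki for coherent imaging through turbulence [8, Lemma 4 and Appendix B]. They control a random squared distance uniformly over a class with polynomial covering numbers. The variance of this distance is at most its mean times a scale $b$. If one tolerates a deviation equal to a fraction of the mean, the remaining tail is exponential at scale $b$ for every parameter. A union bound then costs only an additive term, equal to $b$ times the entropy of the class.

For mixtures, the scale is at least $k$ and the entropy is at least $kd$, so a direct application gives $k^2d$ again. We instead apply a bound of a similar form separately to each amplitude layer of the Fourier transform. Layers of large amplitude have short descriptions, and the products of scale and entropy have a small sum.

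Amplitude layers were used by Bourgain [10] and by Haviv and Regev [11] to improve the bound of Rudelson and Vershynin [9] for subsampled Fourier matrices. Burstein, Iosevich and Krause [12] recently reached $k\log k\log(N/k)$ rows in dimension $N$ by an entropic descent, and we borrow that idea as well. The Walsh matrix shows that this order can be necessary [13].

Those results concern finitely many bounded functions. Here the centers range over a continuum, and two mixtures may have arbitrarily close centers. Their normalized difference then contains *dipoles* $\langle u,\omega\rangle e^{\mathrm i\langle\omega,\theta\rangle}$, which are unbounded and whose directions may depend on the sampled frequencies. Bounding them by their largest value costs a factor $d$, and truncating them costs a factor $\log k$. We avoid both losses by using quadratic envelopes and a Gaussian change of measure.

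**Contributions.**

1. **Upper bound linear in $kd$.** The RIP holds for all separated mixtures simultaneously with $O(kd\log k\log(R/s))$ unweighted Gaussian frequencies.

2. **Matching lower bound.** This order is necessary for these features under a mild condition on $R$. Under the same condition, no normalized feature map can improve on it by more than a factor $\log k$.

3. **Weighted features and Gaussian mixtures.** The upper bound covers both sketching schemes of [4].

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed ball of radius $R$ in $\mathbb R^d$, and $[m]=\{1,\dots,m\}$. The Fourier transform of a finite signed measure is $\hat\nu(\omega)=\int e^{\mathrm i\langle\omega,x\rangle}d\nu(x)$. Relative entropy is denoted by $\mathrm{KL}$. All constants $c,C,C_1,\dots$ are positive and absolute, and unnumbered ones may differ between occurrences. The symbol $\asymp$ means equality up to such constants.

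### 1.3 Organization

Section 2 states and interprets the results. Sections 3 and 4 prove the upper and lower bounds, and Section 5 lists open questions. The appendices contain the supporting lemmas and the extension to weighted features.

## 2 Main results

### 2.1 Model, loss, and assumptions

#### 2.1.1 Measurement model

Let $\omega_1,\dots,\omega_m$ be independent with law $\gamma_s=\mathcal N(0,s^{-2}I_d)$, and set $\mathcal A\nu=m^{-1/2}(\hat\nu(\omega_j))_{j\le m}$. Distances between measures are given by the maximum mean discrepancy of the Gaussian kernel:

$$\|\nu\|_s^2:=\mathbb E|\mathcal A\nu|^2=\iint e^{-|x-x'|^2/(2s^2)}\,d\nu(x)\,d\nu(x').$$

#### 2.1.2 Mixture model

Let $\mathfrak S$ be the set of probability measures supported on at most $k$ points of $B_R$ whose pairwise distances are at least $\Delta$. Throughout, we assume

$$k\ge2,\qquad R\ge\Delta\ge8s\sqrt{\log(ek)}.\tag{2.1}$$

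#### 2.1.3 Restricted isometry

**Definition 1.** The sketch has $\mathrm{RIP}(\delta)$ if, for all $\mu,\mu'\in\mathfrak S$,

$$(1-\delta)\|\mu-\mu'\|_s^2\le|\mathcal A(\mu-\mu')|^2\le(1+\delta)\|\mu-\mu'\|_s^2.\tag{2.2}$$

Let $m^*$ be the least $m$ for which $\mathrm{RIP}(1/2)$ holds with probability at least $1/2$. Our question is:

> **How does $m^*$ depend on the number of components, the dimension, and the size of the domain?**

### 2.2 Upper and lower bounds

**Upper bound.**

**Theorem 1.** *Let $\delta,\zeta\in(0,1/2]$, and define*

$$m_0(\delta,\zeta)=\frac{\log^2(1/\delta)}{\delta^2}\;k\log\frac k\delta\,\Big[d\log\frac{R}{s\delta}+\log\frac1\zeta\Big].$$

*If $m\ge Cm_0(\delta,\zeta)$, then $\mathrm{RIP}(\delta)$ holds with probability at least $1-\zeta$.*

**Lower bounds.** Put $N=(R/(2\Delta))^d$.

**Theorem 2 (Random Fourier features).** *If $N\ge16k$, then $m^*\ge c\,k\log k\,\log(N/k)$.*

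**Theorem 3 (Arbitrary features).** *Suppose $N\ge16k$. Let $\Phi:B_R\to\mathbb C^m$ be any map with $|\Phi(x)|\le1$, and set $\mathcal A\nu=\int\Phi\,d\nu$. If the first inequality in (2.2) holds on $\mathfrak S$ with $\delta=1/2$, then $m\ge c\,k\log(N/k)$.*

**Discussion of the assumptions.** The separation in (2.1) has the same order as in [4]. It applies only within each mixture, and the weights may be arbitrarily small. The condition $N\ge16k$ says that the ball has room for more than $k$ separated centers.

### 2.3 Interpretation and comparison of the rates

**Comparison of the bounds.** Suppose that $R/s\ge(2\Delta/s)^2(16k)^{2/d}$. Then $N/k\ge16(R/s)^{d/2}$, and Theorems 1 and 2 give

$$m^*\asymp kd\,\log k\,\log(R/s).\tag{2.3}$$

For the smallest admissible $\Delta$ and $d\ge\log k$, the condition holds whenever $R\ge Cs\log k$. The parameter count $kd$ therefore gives the correct polynomial order, and neither logarithm can be removed from the two-sided property.

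**Consequences for learning.** We recall how the RIP is used in [3, 4]. Let $\tilde\mu$ minimize $|\mathcal A\mu-y|$ over $\mathfrak S$. Under $\mathrm{RIP}(1/2)$, the triangle inequality gives

$$\|\tilde\mu-\mu\|_s\le3|\mathcal A\mu-y|\qquad\text{for every }y\text{ and every }\mu\in\mathfrak S.$$

By Lemma 1(iii) below, the $k$-means costs of $\tilde\mu$ and $\mu$ then differ by at most $48R^2\sqrt k\,|\mathcal A\mu-y|$, for every choice of centers in $B_R$. Theorem 1 makes these guarantees available at the sketch size in (2.3).

### 2.4 Weighted features and Gaussian mixtures

**Theorem 4.** *Draw the frequencies independently from a law $\Gamma$ such that $w=d\gamma_s/d\Gamma$ exists and is at most $W$. Set $\mathcal A\nu=m^{-1/2}\big(\sqrt{w(\omega_j)}\,\hat\nu(\omega_j)\big)_{j\le m}$. If $m\ge CWm_0(\delta,\zeta)$, then $\mathrm{RIP}(\delta)$ holds with probability at least $1-\zeta$.*

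The clustering scheme of [4] uses $d\Gamma\propto(1+s^2|\omega|^2/d)^2d\gamma_s$, for which $W\le6$.

For Gaussian mixtures with a known common covariance, whiten the data so that their law is $\mu*\mathcal N(0,I_d)$. The unweighted moments at frequencies drawn from $\gamma_{s_0}$ are $e^{-|\omega_j|^2/2}\hat\mu(\omega_j)$. Up to a fixed scalar, this is the sketch in Theorem 4 with $s^2=s_0^2+2$ and $W=(1+2/s_0^2)^{d/2}$. The same factor appears in [4], and it is at most $e$ when $s_0^2\ge d$.

## 3 Proof of Upper Bound

By rescaling, we take $s=1$ in all proofs and drop the subscript. We write $Pg=\int g\,d\gamma$ and $P_mg=m^{-1}\sum_{j\le m}g(\omega_j)$.

### 3.1 Reduction and basic inequality

For $\theta\in\mathbb R^d$ and $u=(u_0,u')\in\mathbb R\times\mathbb R^d$, define

$$\psi_{\theta,u}(\omega)=\big(u_0+\mathrm i\langle u',\omega\rangle\big)e^{\mathrm i\langle\omega,\theta\rangle}.$$

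Let $\mathcal F$ consist of the functions $f=\int\psi_{\theta,u}\,d\lambda$, where $\lambda$ is a probability measure on $\{|\theta|\le R,\ |u|\le1\}$. For each $f\in\mathcal F$, fix one such $\lambda$ and put $S_f=\int u'u'^\top d\lambda$. By Jensen's inequality,

$$|f(\omega)|^2\le1+\omega^\top S_f\,\omega,\qquad \operatorname{tr}S_f\le1.\tag{3.1}$$

We also define

$$V(f)=\sup_{I\preceq\Sigma\preceq2I}\ \mathbb E_{\omega\sim\mathcal N(0,\Sigma)}|f(\omega)|^2.$$

Separation enters through the following lemma, proved in Appendix A.1.

**Lemma 1.** *Let $\nu=\mu-\mu'$ with $\mu,\mu'\in\mathfrak S$. Then:*

*(i) $\hat\nu\in4\sqrt k\,\|\nu\|\cdot\mathcal F$;*

*(ii) $V(\hat\nu)\le17\|\nu\|^2$;*

*(iii) $|\int g\,d\nu|\le4\sqrt k\,\|\nu\|$ for every $1$-Lipschitz $g:B_R\to[-1,1]$.*

The probabilistic part of the proof is a deviation inequality for all of $\mathcal F$.

**Proposition 1.** *Let $\alpha=2^{-J}$ for an integer $J\ge2$, and let $Q\ge1/\alpha$. Put $\Lambda=\log Q$ and $H=m/Q$, and assume $H\ge d\log(R+\Lambda)$. With probability at least $1-10e^{-H}$,*

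$$\big|(P_m-P)|f|^2\big|\le CJ\Big[\alpha V(f)+\frac{\Lambda}{\alpha Q}\Big]\qquad\text{for all }f\in\mathcal F.\tag{3.2}$$

The proof has three parts.

- Represent $f$ by a measure of relative entropy $O(H)$, and normalize it by an envelope from a finite family.
- Approximate the normalized function at every dyadic accuracy, using one entropy budget for all accuracies.
- Split the approximation into amplitude layers, and bound each fluctuation by a small multiple of a tilted mean plus an entropy term.

### 3.2 Main argument for the upper bound

We work under the assumptions of Proposition 1, which imply $\Lambda\ge1$ and $H\ge d$. Set

$$h=(2d+6\Lambda)^{-1/2},\qquad\Omega=\{\omega:h|\omega|\le1\}.$$

The next three lemmas are proved in Appendix A.

**Lemma 2.** *We have $\gamma(\Omega^c)\le Q^{-2}$. There is an event $\mathcal E$ of probability at least $1-2e^{-H}$ on which at most $2H$ of the frequencies lie outside $\Omega$, and*

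$$\sum_{j\in I}(1+\omega_j^\top S\omega_j)\le C\Lambda(|I|+H)\tag{3.3}$$

*for all $I\subset[m]$ and all $S\succeq0$ with $\operatorname{tr}S\le1$.*

For $z=(\theta,u)\in\mathbb R^{2d+1}$, let $a(z,\omega)=e^{h^2|\omega|^2/2}\psi_{\theta,u}(\omega)$.

**Lemma 3.** *There is a probability measure $p_0$ on $\mathbb R^{2d+1}$ with the following property. Every $f\in\mathcal F$ can be written as $\int a(z,\cdot)\,dp(z)$ for a probability measure $p$ such that*

$$\mathrm{KL}(p\|p_0)\le C_1H,\qquad\int|a(z,\omega)|^2dp(z)\le e\,(3+\omega^\top S_f\omega)\quad\text{for }\omega\in\Omega.$$

**Lemma 4.** *There is a deterministic family $\mathcal T$ of functions $\tau(\omega)=1+\omega^\top A\omega$, with $A\succeq0$ and $\operatorname{tr}A\le1/16$, such that $\log|\mathcal T|\le CH\Lambda$ and the following holds. For every $S\succeq0$ with $\operatorname{tr}S\le1$ and every probability measure $\rho$ on $\mathbb R^d$, some $\tau\in\mathcal T$ satisfies*

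$$\rho\{\omega\in\Omega:\ e\,(3+\omega^\top S\omega)>C_2^2\,\tau(\omega)\}\le Q^{-2}.$$

Multiplying $\gamma$ by $e^{\omega^\top A\omega}$ gives $\det(I-2A)^{-1/2}$ times the Gaussian law with covariance $(I-2A)^{-1}$. This covariance lies between $I$ and $2I$. Since $\det(I-tA)\ge1-t/16$ for $0\le t\le8$, every $\tau\in\mathcal T$ satisfies

$$P\big[|f|^2e^\tau\big]\le3V(f),\qquad Pe^{4\tau}\le C.\tag{3.4}$$

**Approximation by short records.** Fix $\tau\in\mathcal T$ and $\Pi\in\{\mathrm{Re},\mathrm{Im}\}$. With $\eta_r=2^{-r}$ and $\sigma=\pm1$, define

$$x(z,\omega)=\frac{\Pi a(z,\omega)}{C_2\sqrt{\tau(\omega)}},\qquad e_{r,\sigma}(z,\omega)=\exp\Big(\sigma\eta_rx(z,\omega)-\tfrac12\eta_r^2x(z,\omega)^2\Big).$$

Each $e_{r,\sigma}$ is positive and bounded. Let $\omega_{m+1},\omega_{m+2},\dots$ be further independent draws from $\gamma$, which we call auxiliary frequencies. Put

$$L=\lceil\log_4Q\rceil,\qquad M=m+\lceil16C_1HQ^6\rceil.$$

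A *record* of depth $r$ is a list of functions $c_0,\dots,c_r:[M]\times\{\pm1\}\to\mathbb Z_{\ge0}$. Write $n_t$ for the sum of the values of $c_t$. The record defines a probability measure and a function:

$$dq_r\propto\prod_{t\le r}\prod_{j,\sigma}e_{t,\sigma}(z,\omega_j)^{c_t(j,\sigma)}\,dp_0,\qquad U_r(\omega)=\frac1{\eta_r}\log\int e_{r,+}(z,\omega)\,dq_r(z).$$

Its initial segments define $U_0,\dots,U_{r-1}$ in the same way. Given $\tau$ and $\Pi$, these functions depend only on the record and on the frequencies to which it assigns a nonzero count. This is a sample compression scheme in the sense of [14]. The quadratic correction in $e_{r,\sigma}$ is the one familiar from second-order exponential weights [15].

**Lemma 5.** *Fix $\omega_1,\dots,\omega_m$, $f\in\mathcal F$ and $\Pi$. There is $\tau\in\mathcal T$ such that the following holds for $\phi=\Pi f/(C_2\sqrt\tau)$. With probability at least $1/2$ over the auxiliary frequencies, there are a record of depth $L+J$ and a Borel set $G$ for which:*

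*(i) $\sum_r\eta_r^2n_r\le2C_1H$;*

*(ii) on $G$, we have $|\phi|\le1$ and $|U_r-\phi|\le\eta_r$ for all $r\le L+J$;*

*(iii) $\gamma(G^c)\le CQ^{-2}$, and at most $H$ of $\omega_1,\dots,\omega_m$ lie in $\Omega\setminus G$.*

*Proof.* Take $p$ from Lemma 3. Apply Lemma 4 with $S=S_f$ and $\rho=(\gamma+P_m)/2$ to choose $\tau$, and let

$$G_0=\{\omega\in\Omega:e\,(3+\omega^\top S_f\omega)\le C_2^2\tau(\omega)\}.$$

Then $\phi=\int x\,dp$. On $G_0$ we have $\int x^2dp\le1$, and hence $|\phi|\le1$.

Start from $q=p_0$ and run stages $r=0,\dots,L+J$. During stage $r$, write $Z_\sigma(\omega)=\int e_{r,\sigma}(z,\omega)\,dq(z)$ for the current $q$. Call $\omega\in G_0$ *violating* if, for some sign $\sigma$,

$$\sigma\eta_r\phi(\omega)-\log Z_\sigma(\omega)>\eta_r^2.$$

An update at this pair replaces $dq$ by $e_{r,\sigma}(\cdot,\omega)\,dq/Z_\sigma(\omega)$. It lowers $\mathrm{KL}(p\|q)$ by

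$$\sigma\eta_r\phi(\omega)-\frac{\eta_r^2}2\int x(z,\omega)^2dp(z)-\log Z_\sigma(\omega)>\frac{\eta_r^2}2.$$

Each stage repeats the following rule.

- If one of $\omega_1,\dots,\omega_m$ is violating, update there.
- Otherwise, if the violating set has $\gamma$-measure greater than $Q^{-3}$, read unused auxiliary frequencies until one is violating, and update there.
- Otherwise, end the stage.

Let $c_r$ count the updates made in stage $r$. Relative entropy is nonnegative, so (i) holds. In particular, there are at most $2C_1H4^{L+J}\le8C_1HQ^3$ updates. Each search reads at most $Q^3$ frequencies in conditional expectation. By Markov's inequality, all indices used lie in $[M]$ with probability at least $1/2$.

Let $G$ be the set of points of $G_0$ that are not violating at the end of any stage. Since $\cosh t\le e^{t^2/2}$, we have $Z_++Z_-\le2$, and thus $Z_+Z_-\le1$. At the end of stage $r$, every point of $G$ therefore satisfies

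$$\eta_r\phi-\eta_r^2\le\log Z_+\le-\log Z_-\le\eta_r\phi+\eta_r^2.$$

This proves (ii).

For (iii), note that $\gamma(G^c)\le3Q^{-2}+(L+J+1)Q^{-3}\le CQ^{-2}$. Every $\omega_j\in G_0$ with $j\le m$ belongs to $G$, and at most $2mQ^{-2}\le H$ of these $m$ frequencies lie in $\Omega\setminus G_0$. ∎

**Concentration on amplitude layers.** For $0\le\ell\le L$, $0\le i\le J$ and any record of depth $\ell+i$, define

$$E_\ell=\{|U_\ell|\ge2\eta_\ell\}\setminus\bigcup_{r<\ell}\{|U_r|\ge2\eta_r\}.$$

Put $D_{\ell,0}=U_\ell^2$ and $D_{\ell,i}=U_{\ell+i}^2-U_{\ell+i-1}^2$ for $i\ge1$. With $b_{\ell,i}=49\eta_\ell\eta_{\ell+i}$, let

$$F_{\ell,i}=\tau\,D_{\ell,i}\,\mathbf 1_{E_\ell}\,\mathbf 1\{|D_{\ell,i}|\le b_{\ell,i}\}.$$

Let $I\subset[m]$ be the set of non-auxiliary indices that have a nonzero count in the record.

**Lemma 6.** *There is an event $\mathcal E'$, determined by $\omega_1,\dots,\omega_M$ and of probability at least $1-4e^{-H}$, on which*

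$$\Big|\sum_{j\in[m]\setminus I}\big(F_{\ell,i}(\omega_j)-PF_{\ell,i}\big)\Big|\le Cm\alpha\eta_\ell^2P[\tau e^\tau\mathbf 1_{E_\ell}]+\frac{C\Lambda}\alpha\eta_{\ell+i}^2\sum_{r\le\ell+i}(n_r+H)\tag{3.5}$$

*for all $\tau,\Pi,\ell,i$ and all records of depth $\ell+i$.*

*Proof.* Fix these choices, and condition on the auxiliary frequencies and on $(\omega_j)_{j\in I}$. Then $F=F_{\ell,i}$ is fixed, and the remaining frequencies are independent with law $\gamma$.

Put $b=b_{\ell,i}$ and $\kappa=\alpha2^{i-1}\le1/2$. We have $|F|\le b\tau\mathbf 1_{E_\ell}$. The inequalities $e^y\le1+y+y^2e^{|y|}/2$ and $\tau/2\le e^{\tau/2}$ give

$$\log Pe^{\pm\kappa(F-PF)/b}\le\kappa^2P[\tau e^\tau\mathbf 1_{E_\ell}].$$

Except with probability $2e^{-t}$, the left side of (3.5) is thus at most

$$m\kappa b\,P[\tau e^\tau\mathbf 1_{E_\ell}]+bt/\kappa.$$

Here $\kappa b\le25\alpha\eta_\ell^2$ and $b/\kappa=98\eta_{\ell+i}^2/\alpha$.

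Let $\beta=H/(2M)$, so that $\beta\le1/2$ and $\log(1/\beta)\le C\Lambda$. The choice

$$t=\log|\mathcal T|+\sum_{r\le\ell+i}\big(n_r\log(1/\beta)+4H\big)$$

gives (3.5). To sum the failure probabilities, observe that $\sum_{c_r}\beta^{n_r}=(1-\beta)^{-2M}\le e^{2H}$. There are at most $r+1$ pairs with $\ell+i=r$, and two choices of $\Pi$. The total is at most

$$4\sum_{r\ge0}(r+1)e^{-2H(r+1)}\le4e^{-H}.\qquad∎$$

**Combining the results.** By Markov's inequality, with probability at least $1-10e^{-H}$ the sample $\omega_1,\dots,\omega_m$ lies in $\mathcal E$ and satisfies

$$\mathbb P(\mathcal E'\mid\omega_1,\dots,\omega_m)>1/2.$$

Fix such a sample, and then fix any $f\in\mathcal F$ and $\Pi$. Some realization of the auxiliary frequencies satisfies both $\mathcal E'$ and the conclusion of Lemma 5. Use its record to define

$$F=\sum_{\ell=0}^L\sum_{i=0}^JF_{\ell,i},\qquad g=\tau\phi^2=(\Pi f)^2/C_2^2.$$

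We first compare $F$ with $g$. On $G\cap E_\ell$, Lemma 5(ii) gives $\eta_\ell\le|\phi|\le6\eta_\ell$. It follows that $|U_{\ell+i}|\le7\eta_\ell$ and $|D_{\ell,i}|\le b_{\ell,i}$. The sum therefore telescopes to $F=\tau U_{\ell+J}^2$, where $|U_{\ell+J}-\phi|\le\alpha|\phi|$. On $G\setminus\bigcup_\ell E_\ell$, we have $F=0$ and $|\phi|\le3\eta_L$. Since the sets $E_\ell$ are disjoint,

$$|F-g|\le3\alpha g+9\tau/Q\ \text{ on }G,\qquad|F|\le98\tau\ \text{ everywhere}.$$

The contribution of $G^c$ to $P|F-g|$ is at most $C/Q$, by Cauchy–Schwarz, (3.1) and Lemma 5(iii). At most $3H$ sample points lie outside $G$. By (3.1) and (3.3), their contribution to $P_m|F-g|$ is at most $C\Lambda/Q$. Inequality (3.3) also gives $P_m\tau\le C\Lambda$. Hence

$$P|F-g|+P_m|F-g|\le3\alpha(Pg+P_mg)+C\Lambda/Q.\tag{3.6}$$

We next bound the fluctuation of $F$. By (3.3), the indices omitted from (3.5) contribute at most $Cb_{\ell,i}\Lambda(|I|+H)$. Since $b_{\ell,i}\le49\eta_{\ell+i}^2/\alpha$ and $|I|\le\sum_{r\le\ell+i}n_r$, inequality (3.5) remains true, with a larger constant, for the sum over all of $[m]$.

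For each $i$, the two terms in (3.5) can be summed over $\ell$. By (3.4) and Lemma 5,

$$\sum_\ell\eta_\ell^2P[\tau e^\tau\mathbf 1_{E_\ell}]\le P[ge^\tau]+P[\tau e^\tau\mathbf 1_{G^c}]\le CV(f)+C/Q,$$

$$\sum_\ell\eta_{\ell+i}^2\sum_{r\le\ell+i}(n_r+H)\le\frac43\sum_r\eta_r^2(n_r+H)\le CH.$$

Summing over $i$ and dividing by $m=QH$ yields

$$|(P_m-P)F|\le CJ\Big[\alpha V(f)+\frac\Lambda{\alpha Q}\Big].\tag{3.7}$$

Now combine (3.6) and (3.7), using $P_mg\le Pg+|(P_m-P)g|$ and $Pg\le CV(f)$. Because $3\alpha\le3/4$, the term $3\alpha|(P_m-P)g|$ can be moved to the left. Thus (3.7) holds with $g$ in place of $F$. Adding the bounds for the real and imaginary parts proves Proposition 1. ∎

### 3.3 Proof of Theorem 1

Let $\nu=\mu-\mu'\ne0$ and $f=\hat\nu/(4\sqrt k\|\nu\|)$. By Lemma 1, $f\in\mathcal F$ and $V(f)\le17/(16k)$. Moreover, $P|f|^2=1/(16k)$. On the event in Proposition 1, all such $\nu$ satisfy

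$$\Big|\frac{|\mathcal A\nu|^2}{\|\nu\|^2}-1\Big|\le C_3J\Big[\alpha+\frac{k\Lambda}{\alpha Q}\Big].$$

Take the least $J\ge2$ with $2C_3J2^{-J}\le\delta$, so that $\alpha\asymp\delta/\log(1/\delta)$. Take $Q=Ck\alpha^{-2}\log(k/\alpha)$, with $C$ large enough that $k\Lambda/Q\le\alpha^2$. The relative error is then at most $\delta$.

By (2.1), $\Lambda\le C\log(k/\delta)\le C(R^2+\log(1/\delta))$, so $\log(R+\Lambda)\le C\log(R/\delta)$. The assumption on $m$ therefore gives

$$H=m/Q\ge d\log(R+\Lambda)+\log(10/\zeta).$$

Proposition 1 applies, and its failure probability is at most $\zeta$. ∎

## 4 Proof of Lower Bound

Let $\mathcal X$ be a maximal $\Delta$-separated subset of $B_{R/2}$. Comparing volumes gives $|\mathcal X|\ge N$.

### 4.1 Proof of Theorem 2

We construct $k$ dipoles that add coherently at the frequencies with the largest first coordinates. Put $n=\lfloor\log_{16}(N/k)\rfloor\ge1$.

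**Aligning the phases.** Divide the unit circle into $16$ equal arcs. Given $I\subset[m]$ with $|I|\le n$, classify each $\theta\in\mathcal X$ by the arcs containing $e^{\mathrm i\langle\omega_j,\theta\rangle}$ for $j\in I$. Some class contains $k$ points $\theta_1,\dots,\theta_k$.

If $m\le n$, take $I=[m]$. Then $|\mathcal A(\delta_{\theta_1}-\delta_{\theta_2})|^2\le(\pi/8)^2$, whereas $\|\delta_{\theta_1}-\delta_{\theta_2}\|^2>1$. So $\mathrm{RIP}(1/2)$ always fails, and we may assume $m>n$.

**Translating the mixture.** Let $I$ index the $n$ largest values of $\omega_{j,1}^2$. Let $\mu$ be uniform on the corresponding points $\theta_1,\dots,\theta_k$. Then $|\hat\mu(\omega_j)|^2\ge\cos^2(\pi/16)\ge1/2$ for $j\in I$.

For small $t$, the translate $\mu_t$ of $\mu$ by $te_1$ also belongs to $\mathfrak S$. We have

$$\lim_{t\to0}\frac{|\mathcal A(\mu_t-\mu)|^2}{t^2}\ge\frac1{2m}\sum_{j\in I}\omega_{j,1}^2,\qquad\lim_{t\to0}\frac{\|\mu_t-\mu\|^2}{t^2}=P\Big|\frac1k\sum_{i=1}^k\psi_{\theta_i,(0,e_1)}\Big|^2\le\frac2k.$$

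The last inequality uses (A.1) below. Thus $\mathrm{RIP}(1/2)$ implies

$$\sum_{j\in I}\omega_{j,1}^2\le6m/k.\tag{4.1}$$

**Order statistics.** Form $n$ disjoint groups of $\lfloor m/n\rfloor$ indices. If $c$ is small enough, the largest $\omega_{j,1}^2$ in any one group exceeds $c\log(em/n)$ with probability at least $9/10$. By Markov's inequality, this happens in at least half of the groups with probability at least $4/5$.

If $\mathrm{RIP}(1/2)$ has probability at least $1/2$, the two events intersect. Then (4.1) gives $m/n\ge ck\log(em/n)$. In particular $m/n\ge\max\{1,ck\}$, so $\log(em/n)\ge c\log k$. We conclude that $m\ge cnk\log k$. Since $n\asymp\log(N/k)$, the theorem follows. ∎

### 4.2 Proof of Theorem 3

We use a standard packing argument. Choose $k$ disjoint subsets of $\mathcal X$, each of size $q=\lfloor N/k\rfloor\ge16$. Selecting one point from each subset gives $q^k$ uniform mixtures.

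For a uniformly random selection, independence gives $\mathbb E|\mathcal A\mu-\mathbb E\mathcal A\mu|^2\le1/k$. At least half of the selections therefore have their sketches in one ball of radius $\sqrt{2/k}$.

At most $2^kq^{k/2}$ selections differ from a given one in fewer than $k/2$ positions. A greedy choice within the ball thus yields at least $\frac12(q/4)^{k/2}\ge q^{k/8}$ selections that pairwise differ in at least $k/2$ positions.

By (A.2) below, the corresponding mixtures satisfy $\|\mu-\mu'\|^2\ge1/(8k)$. Their sketches are therefore $1/(4\sqrt k)$-separated. Comparing volumes in $\mathbb R^{2m}$ gives $q^{k/8}\le13^{2m}$, which proves the claim. ∎

## 5 Discussion and open questions

**One-sided guarantees.** The decoding bound in Section 2.3 uses only the first inequality in (2.2). For that inequality alone, Theorems 1 and 3 leave a factor $\log k$ in the regime of (2.3). The dipoles in Section 4.1 violate the second inequality, so they do not decide this question.

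**Other frequency laws.** The exact order (2.3) is proved for unweighted Gaussian frequencies. We do not determine which weighted laws can avoid the factor $\log k$.

**Computation.** Our results concern the information retained by the sketch. They do not provide an efficient algorithm for the nonconvex moment-matching problem.

## Appendix A: Proofs of the supporting lemmas

### A.1 Proof of Lemma 1

We follow the dipole decomposition of [4], keeping the estimates uniform in the covariance.

**Step 1. Distant atoms.** Let $\omega\sim\mathcal N(0,\Sigma)$ with $I\preceq\Sigma\preceq2I$. Put $\xi=\theta-\theta'$ and $y=\xi^\top\Sigma\xi$. Differentiating the Gaussian characteristic function gives

$$\mathbb E\,\psi_{\theta,u}\overline{\psi_{\theta',v}}=\big[(u_0-u'^\top\Sigma\xi)(v_0+v'^\top\Sigma\xi)+u'^\top\Sigma v'\big]e^{-y/2}.$$

For $|u|,|v|\le1$, the modulus is at most $(3+2y)e^{-y/2}$, because $|\Sigma\xi|^2\le2y$. If $|\xi|\ge\Delta/2$, then $y\ge16\log(ek)$, and hence

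$$\big|\mathbb E\,\psi_{\theta,u}\overline{\psi_{\theta',v}}\big|\le\frac{35e^{-8}}k\le\frac1{80k}.\tag{A.1}$$

We also have $\mathbb E|\psi_{\theta,u}|^2\le2$.

**Step 2. Decomposition.** Pair a center of $\mu$ with a center of $\mu'$ when their distance is less than $\Delta/2$. By separation, each center has at most one partner. This writes $\nu$ as a sum of at most $2k$ blocks $\nu_i$. To each block we attach a number $b_i$ and a set $K_i$.

- For an unpaired atom $\pm a\delta_\theta$ with $a>0$, let $b_i=a$ and $K_i=\{\theta\}$. Then $\|\nu_i\|^2=b_i^2$.

- For a pair $a\delta_\theta-a'\delta_{\theta'}$ with $t=|\theta-\theta'|>1$, let $b_i=a+a'$ and $K_i=\{\theta,\theta'\}$. Then
$$\|\nu_i\|^2\ge(1-e^{-1/2})(a^2+a'^2)\ge b_i^2/6.$$

- For a pair with $t\le1$, let $b_i=|a-a'|+t\min(a,a')$, and let $K_i$ be the segment $[\theta,\theta']$. Then
$$\|\nu_i\|^2=(a-a')^2+2aa'(1-e^{-t^2/2})\ge(a-a')^2+\tfrac34t^2\min(a,a')^2\ge b_i^2/6.$$

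In each case, $\hat\nu_i$ is $b_i$ times an average of functions $\psi_{\theta,u}$ with $\theta\in K_i$ and $|u|\le1$. In the third case, this follows by splitting off the excess mass and writing $e^{\mathrm i\langle\omega,\theta\rangle}-e^{\mathrm i\langle\omega,\theta'\rangle}$ as the integral of its derivative along the segment. The same splitting shows that $|\int g\,d\nu_i|\le b_i$ for $g$ as in (iii).

The sets $K_i$ are at least $\Delta/2$ apart. For blocks of the first two types, this follows from the pairing rule. A block of the third type contains a center of each mixture, so its distance from any other $K_j$ is at least $\Delta-2\ge\Delta/2$.

**Step 3. Summation.** By (A.1), the cross terms in $\mathbb E|\hat\nu|^2$ have total modulus at most $(\sum b_i)^2/(80k)\le\frac1{40}\sum b_i^2$. Therefore

$$\|\nu\|^2\ge\frac18\sum_ib_i^2,\qquad V(\hat\nu)\le\Big(2+\frac1{40}\Big)\sum_ib_i^2.\tag{A.2}$$

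This proves (ii), and it gives $\sum_ib_i\le4\sqrt k\|\nu\|$, which proves (iii). Since $\mathcal F$ is convex and contains $0$, (i) follows as well. ∎

### A.2 Proof of Lemma 2

We use two standard bounds, valid for $t>0$. First, $\gamma\{|\omega|^2>2d+3t\}\le e^{-t}$ [18]. Second, an $n\times d$ standard Gaussian matrix has operator norm at most $\sqrt n+\sqrt d+\sqrt{2t}$, except with probability $e^{-t}$ [19, Theorem II.13].

The first bound gives $\gamma(\Omega^c)\le Q^{-2}$. The number $Y$ of frequencies outside $\Omega$ thus satisfies $\mathbb Ee^Y\le\exp((e-1)m/Q^2)\le e^H$. Hence $\mathbb P(Y>2H)\le e^{-H}$.

Apply the second bound to the rows $(\omega_j)_{j\in I}$ with $t=\Lambda|I|+2H$. The failure probabilities sum over $I$ to at most $e^{-2H}(1+1/Q)^m\le e^{-H}$. Outside this event, $\sum_{j\in I}\omega_j\omega_j^\top\preceq C\Lambda(|I|+H)I_d$ for all $I$, since $d\le H$. This implies (3.3). ∎

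### A.3 Proof of Lemma 3

We smooth the parameter with Gaussian noise, as in PAC-Bayesian arguments [16]. Let $D=2d+1$, and define

$$p=\lambda*\mathcal N(0,h^2I_D),\qquad p_0=\mathcal N(0,v^2I_D),\qquad v^2=h^2+\frac{R^2+1}D.$$

Smoothing $\theta$ multiplies the mean of $\psi_{\theta,u}(\omega)$ by $e^{-h^2|\omega|^2/2}$, and smoothing $u$ leaves the mean unchanged. Hence $\int a\,dp=f$. Moreover,

$$\int|a|^2dp\le e^{h^2|\omega|^2}\big(1+h^2+h^2|\omega|^2+\omega^\top S_f\omega\big),$$

which gives the second-moment bound on $\Omega$.

For $|z|^2\le R^2+1$,

$$\mathrm{KL}\big(\mathcal N(z,h^2I_D)\,\|\,p_0\big)=\frac D2\log\frac{v^2}{h^2}+\frac{Dh^2+|z|^2}{2v^2}-\frac D2\le\frac D2\log\big(1+(R^2+1)(1+2\Lambda)\big).$$

The right side is at most $C_1H$. Convexity of relative entropy completes the proof. ∎

### A.4 Proof of Lemma 4

We combine a Gaussian projection with random rounding, a device used to construct nets in [17]. Put $r=\lceil18\log(4Q^2)\rceil$. Let $\mathcal T$ correspond to the matrices

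$$A=\frac1{64r}\sum_{i=1}^rv_iv_i^\top,\qquad v_i\in h\mathbb Z^d,\qquad\sum_i|v_i|^2\le4r.$$

Place disjoint cubes of side $h$ around the points $(v_1,\dots,v_r)\in\mathbb R^{dr}$. Comparing volumes gives

$$\log|\mathcal T|\le dr\log\Big(C+\frac C{h\sqrt d}\Big)\le Cd\Lambda\log(2+\Lambda)\le CH\Lambda.$$

Given $S$, draw $g\sim\mathcal N(0,S)$. Round its coordinates independently and without bias to neighboring multiples of $h$, and call the result $v$. Then $\mathbb E|v|^2\le1+dh^2/4\le2$. For $\omega\in\Omega$, we also have $\mathbb E\langle v-g,\omega\rangle^2\le1/4$.

Suppose that $\omega\in\Omega$ and $b:=(\omega^\top S\omega)^{1/2}\ge4$. The event $|\langle g,\omega\rangle|\ge b/2$ has probability at least $3/5$, and the event $|\langle v-g,\omega\rangle|\ge1$ has probability at most $1/4$. Thus $|\langle v,\omega\rangle|\ge b/4$ with probability at least $1/3$. For independent copies $v_1,\dots,v_r$, Hoeffding's inequality gives

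$$\mathbb P\Big(\frac1r\sum_i\langle v_i,\omega\rangle^2<\frac{b^2}{96}\Big)\le e^{-r/18}\le\frac1{4Q^2}.$$

By Fubini's theorem and Markov's inequality, the set of such $\omega$ for which this event occurs has $\rho$-measure at most $Q^{-2}$ with probability at least $3/4$. Also, $\sum_i|v_i|^2\le4r$ with probability at least $1/2$. Choose a realization with both properties.

Outside the exceptional set, every $\omega\in\Omega$ satisfies $\omega^\top S\omega\le16+6144\,\omega^\top A\omega$. This proves the lemma for a sufficiently large absolute $C_2$. ∎

## Appendix B: Proof of Theorem 4

We reduce to Theorem 1 by rejection sampling. Lowering $k$ to the largest size of a $\Delta$-separated subset of $B_R$ does not change $\mathfrak S$. We may therefore assume $\log k\le Cd\log R$.

Given the frequencies, let $\xi_j$ be independent Bernoulli variables with means $w(\omega_j)/W$. Put $\bar m=m/W$ and $Y=\sum_j\xi_j$. Then $Y$ is binomial with mean $\bar m$. Conditional on $(\xi_j)$, the accepted frequencies are independent with law $\gamma$.

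Taking suprema over differences of mixtures in $\mathfrak S$, rescaled so that $\|\nu\|=1$, define

$$D=\sup_\nu\Big|\frac1m\sum_jw(\omega_j)|\hat\nu(\omega_j)|^2-1\Big|,\qquad D'=\sup_\nu\Big|\frac1{\bar m}\sum_j\xi_j|\hat\nu(\omega_j)|^2-1\Big|.$$

Jensen's inequality gives $D\le\mathbb E[D'\mid\omega_1,\dots,\omega_m]$. Lemma 1 and (3.1) give $|\hat\nu(\omega)|^2\le16k(1+|\omega|^2)$, so $(\mathbb ED'^2)^{1/2}\le Ckd$.

Set $\zeta'=(c\zeta\delta/(kd))^2$. The bound on $\log k$ implies $m_0(\delta/8,\zeta')\le Cm_0(\delta,\zeta)$. By the binomial Chernoff bound, $|Y/\bar m-1|\le\delta/8$ except with probability $\zeta'$. On this event, Theorem 1 shows that the accepted frequencies have $\mathrm{RIP}(\delta/8)$ except with conditional probability $\zeta'$.

It follows that $\mathbb P(D'>\delta/2)\le2\zeta'$. By Markov's inequality, Jensen's inequality and Cauchy–Schwarz,

$$\mathbb P(D>\delta)\le\frac2\delta\,\mathbb E(D-\delta/2)_+\le\frac2\delta\,\mathbb E(D'-\delta/2)_+\le\frac{Ckd}\delta\sqrt{\zeta'}\le\zeta,$$

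provided that $c$ is small enough. ∎
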